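\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\no}{\mathrm{no}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Exact Thermodynamics of the sinh--cosh Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
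The sinh--cosh gas is an integrable quantum system with two species on a line. Like particles repel through $1/\sinh^2$ and unlike particles attract through $1/\cosh^2$. Its solution by Sutherland and R\"omer assumes that scattering data at zero density determine the behaviour at positive density. For every coupling $s>0$, we prove that the pressure is real analytic in the two fugacities and that its germ at zero is given by two Yang--Yang equations built from two-body amplitudes. For every integer coupling, we deduce that the asymptotic Bethe ansatz with bound pairs gives the exact pressure at all temperatures and chemical potentials.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Yang and Yang \cite{YY} expressed the pressure of the one-dimensional Bose gas with point interaction through a single nonlinear integral equation. Their starting point was the Bethe ansatz, which gives the exact eigenstates of that model on a circle. The formula was later proved by Dorlas--Lewis--Pul\'e \cite{DLP}.

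When an integrable interaction has nonzero range, the eigenfunctions are sums of plane waves only where all particles are far apart. Sutherland \cite{Su78} proposed to impose periodicity on these asymptotic waves and to use the resulting equations even at positive density. This prescription is the \emph{asymptotic Bethe ansatz}, and \cite{Su04} surveys its many applications. It needs justification, because the particles of a dense gas never reach the asymptotic region.

Sutherland--R\"omer \cite{SR} applied the ansatz to the \emph{sinh--cosh gas}. This system arises from the hyperbolic Calogero--Sutherland model by moving some of the particles through half of the imaginary period, an idea going back to Calogero \cite{Cal}. Unlike particles attract, form bound states and in general reflect off each other. To our knowledge, there has been no proof that the ansatz describes this gas and no rigorous determination of its equation of state. The present work determines the equation of state for all couplings $s>0$ and proves the ansatz for all integer ones.

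\subsection{Results about the equation of state}
Give the particles signs $\sigma_j=\pm$ and consider
\begin{equation}\label{eq:H}
H=-\sum_j\partial_{q_j}^2+s(s+1)\sum_{j<k}v_{\sigma_j\sigma_k}(q_j-q_k),
\end{equation}
where $\sigma_j\sigma_k$ is the product of the signs and
\[
v_+(r)=\frac1{2\sinh^2(r/2)},\qquad v_-(r)=-\frac1{2\cosh^2(r/2)}.
\]
Fix $s>0$ and an inverse temperature $\beta>0$. Let $Z_L(z)$ be the grand canonical partition function on $(0,L)$ with Dirichlet walls and fugacities $z=(z_+,z_-)$. We call
\[
p(z)=\lim_{L\to\infty}L^{-1}\log Z_L(z)
\]
the pressure. It is $\beta$ times the physical one. With $g=s+1$ and $\psi=\Gamma'/\Gamma$, set
\begin{align*}
w(k)&=\exp\big(\beta(g/2+ik)^2\big),\\
K_0(k)&=\psi(g+ik)+\psi(g-ik)-\psi(1+ik)-\psi(1-ik),\\
K_1(k)&=\psi(1+ik)+\psi(2g+ik)-\psi(g+ik)-\psi(g+1+ik).
\end{align*}
Both kernels are bounded and continuous on $\RR$.

\begin{theorem}\label{thm:main}
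Let $s>0$ and $\beta>0$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The pressure exists and is real analytic on $(0,\infty)^2$.
\item For small $z_\pm$, the equations
\begin{equation}\label{eq:NLIE}
\begin{gathered}
y_\pm=z_\pm w\,e^{-h_\pm},\qquad L_\pm=\log(1+y_\pm),\\
h_\pm(k)=\int_\RR\big(K_0(k-k')L_\pm(k')+K_1(k+k')L_\mp(k')\big)\frac{dk'}{2\pi}
\end{gathered}
\end{equation}
have a unique solution with $h_\pm$ continuous and uniformly small, and
\begin{equation}\label{eq:p}
p(z)=\int_\RR\big(L_+(k)+L_-(k)\big)\frac{dk}{2\pi}.
\end{equation}
By \textup{(I)}, this determines $p$ at all fugacities.
\item If $s$ is an integer, the Bethe ansatz equations \eqref{eq:TBA} below have a unique solution with $h_a$ real, bounded and continuous for every $z\in(0,\infty)^2$. The pressure is given by \eqref{eq:pTBA}.
\end{enumerate}
\end{theorem}

\subsection{What does the asymptotic Bethe ansatz predict?}
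The kernel $K_0$ is the derivative of the phase shift of two like particles. Two unlike particles with momenta $k_1,k_2$ have the transmission amplitude
\[
t(x)=\frac{\Gamma(x-s)\Gamma(x+s+1)}{\Gamma(x)\Gamma(x+1)},\qquad x=-i(k_1-k_2).
\]
Its poles at positive $x$ are the bound states, and $K_1(k)=(\log t)'(g+ik)$. Thus \eqref{eq:NLIE} is the Yang--Yang system for two species that only transmit, written on two lines displaced beyond all bound-state poles. The displacement accounts for both binding and reflection. A description of this general shape was derived for the two-component Bose gas with point interaction by Kl\"umper--P\^a\c tu \cite{KP}.

For integer $s$ there is no reflection, and the ansatz leads to finitely many real equations. The types of particles are $a\in\{+,-,1,\dots,s\}$, where type $n$ is a bound pair with momenta $k\pm in/2$. Their energies and fugacities are
\[
E_\pm(k)=k^2,\qquad E_n(k)=2k^2-n^2/2,\qquad z_n=z_+z_-.
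\]
Put $\kappa_c(k)=2c/(c^2+k^2)$, with $\kappa_0=0$, and $M_c=\sum_{m=1}^s(\kappa_{m+c}+\kappa_{m-c})$. Summing phase shifts over constituents gives the symmetric matrix of kernels
\[
K_{\sigma\sigma'}=\tfrac12M_0,\qquad K_{\sigma n}=M_{n/2},\qquad K_{nn'}=M_{(n+n')/2}+M_{(n-n')/2}
\qquad(\sigma,\sigma'=\pm).
\]
Counting states as in \cite{YY} then predicts
\begin{gather}
Y_a=z_ae^{-\beta E_a-h_a},\qquad \ell_a=\log(1+Y_a),\qquad h_a=\frac1{2\pi}\sum_bK_{ab}*\ell_b,\label{eq:TBA}\\
p(z)=\int_\RR\Big(\ell_++\ell_-+2\sum_{n=1}^s\ell_n\Big)\frac{dk}{2\pi}.\label{eq:pTBA}
\end{gather}

\subsection{The soft wall approach and a general trace formula}
We do not study the spectrum in a box. Instead, we confine the particles by the weight
\[
\chi_\varepsilon(\zeta)=e^{\varepsilon\zeta}(1+e^\zeta)^{-g},\qquad |\Im\zeta|<\pi,\quad 0<\varepsilon\le\tfrac12,
\]
evaluated at $\zeta_j=q_j+i\pi\sigma_j/2$. For $\mathbf n=(n_+,n_-)$ particles on the whole line, set
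\[
T_{\mathbf n}(\varepsilon)=\Tr\Big(\prod_j\chi_\varepsilon(\zeta_j)\,e^{-\beta H}\Big).
\]

\begin{theorem}\label{thm:trace}
For every $s>0$ and $N=n_++n_-$,
\begin{equation}\label{eq:trace}
T_{\mathbf n}(\varepsilon)=\frac{B_\varepsilon^N}{n_+!\,n_-!}\int_{\RR^N}
\prod_{\substack{j<l\\ \sigma_j=\sigma_l}}R_0(k_j-k_l)\prod_{\substack{j<l\\ \sigma_j\ne\sigma_l}}R_1(k_j+k_l)\prod_jw(k_j)\frac{dk_j}{2\pi},
\end{equation}
where $B_\varepsilon=\Gamma(\varepsilon)\Gamma(g-\varepsilon)/\Gamma(g)$ and
\begin{align*}
R_0(k)&=\prod_\pm\frac{\Gamma(\varepsilon\pm ik)\,\Gamma(g-\varepsilon\pm ik)}{\Gamma(\pm ik)\,\Gamma(g\pm ik)},\\
R_1(k)&=\frac{\Gamma(1+ik)\,\Gamma(2g-\varepsilon+ik)\,\Gamma(g+\varepsilon+ik)\,\Gamma(g+1+ik)}
{\Gamma(1+\varepsilon+ik)\,\Gamma(2g+ik)\,\Gamma(g+ik)\,\Gamma(g+1-\varepsilon+ik)}.
\end{align*}
\end{theorem}

For integer $s$, this is proved in \S\ref{sec:BA} with Baker--Akhiezer functions. In \S\ref{sec:carlson}, we extend it to all $s$ by Carlson's theorem, which becomes applicable once $\beta$ is rescaled by $1/g$. We therefore never need the spectral theory of the model with reflection. The limit $\varepsilon\to0$ gives part (II) of Theorem \ref{thm:main}.

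The weight $\chi_\varepsilon$ is complex on the two lines, so positivity cannot be used to compare it with a box at high density. We reach that regime through part (I), which is proved in \S\ref{sec:all} without using integrability.

Several ingredients have earlier sources. A soft trap that is explicit in scattering variables was used by Spohn \cite{Spo} for the classical Calogero fluid. The integral in Proposition \ref{prop:cauchy} is a Baker--Akhiezer counterpart of Kadell's integral \cite{Kad} and of the dual Baxter operators in \cite{BDKK}. The cancellation of residues in \S\ref{sec:BA} follows Chalykh--Etingof \cite{CE}. The limit $\varepsilon\to0$ is that of Nekrasov--Shatashvili \cite{NS}, whose treatment by Mayer expansions appears in \cite{Bou,MY}.

\subsection{Future directions}
The following points are not settled here.
\begin{enumerate}
\item For non-integer $s$, we reach large fugacities only by analytic continuation of \eqref{eq:p}. We do not prove that \eqref{eq:NLIE} remains solvable on the same contours. Nor do we compare it with the string form of the nested Bethe ansatz.
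\item Sutherland--R\"omer also consider $-1<s<0$. The singular potential is then attractive, and Lemma \ref{lem:loops} fails.
\item It would be useful to extend Theorem \ref{thm:main} to generalized Gibbs ensembles, for which the loop representation is unavailable.
\end{enumerate}

\section*{Notation and Conventions}
\begin{center}
\begin{tabular}{p{2.7cm}p{11cm}}
$\mathbf n$, $N$ & Particle numbers $(n_+,n_-)$ and their sum. We write $z^{\mathbf n}=z_+^{n_+}z_-^{n_-}$.\\
$\sigma_j$ & Equal to $+$ for $j\le n_+$ and to $-$ otherwise. Indices with equal signs are called \emph{like}.\\
$\fS$, $s_{jk}$ & The group $S_{n_+}\times S_{n_-}$, and the transposition of $j$ and $k$.\\
$\eta$ & The vector $(\pi\sigma_j/2)_j$, so that $\zeta=q+i\eta$.\\
$\lambda_{jk}$ & The difference $\lambda_j-\lambda_k$.\\
$C$ & A positive constant that may change from line to line.
\end{tabular}
\end{center}

\section{Definition of the pressure and its Mayer series}

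\subsection{Background on the loop gas}
Let $D\subset\RR^N$ be the region where $q_j>q_k$ for all like $j<k$, and put $V=\sum_{j<k}v_{\sigma_j\sigma_k}(q_j-q_k)$. This function is bounded below, and Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\int_D|V||u|^2\le C\big(\|\nabla u\|^2+\|u\|^2\big)\qquad\text{for }u\in H^1_0(D).
\end{equation}
We define $H=-\Delta+s(s+1)V$ by its form on $H^1_0(D)$. Like particles cannot cross, so their statistics play no role. By definition, $Z_L=\sum_{\mathbf n}z^{\mathbf n}\Tr e^{-\beta H}$ with $D$ replaced by $D\cap(0,L)^N$.

A \emph{loop} $\omega$ consists of a sign $\sigma$, a base point $q\in\RR$ and a path $\omega(t)=q+b(t)$. Here $b$ is a bridge from $0$ to $0$ in time $\beta$ for the Brownian motion with generator $\partial_q^2$. Its law is denoted by $\mathbf P$. Let $J(\omega)$ be the range of the path and $R(\omega)$ the length of this interval. Put
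\[
\mu_z(d\omega)=z_\sigma(4\pi\beta)^{-1/2}dq\,\mathbf P(db),\qquad
U(\omega,\omega')=s(s+1)\int_0^\beta v_{\sigma\sigma'}\big(\omega(t)-\omega'(t)\big)dt,
\]
with $U=\infty$ if two like loops collide. For a finite configuration $X$ of loops, $U(X)$ is the sum over its pairs. With $\Pi_z=\sum_N\mu_z^{\otimes N}/N!$, the Feynman--Kac formula reads
\[
Z_L(z)=\int_{X\subset(0,L)}e^{-U(X)}\,\Pi_z(dX).
\]

\begin{lemma}\label{lem:loops}
There are constants $B,C_0,a>0$ with the following properties.
\begin{enumerate}
\item $U(X)\ge-B|X|$.
\item If $d=\dist(J(\omega),J(\omega'))$, then $U(\omega,\omega')\ge-C_0e^{-d}$. If $d\ge1$, then $|U(\omega,\omega')|\le C_0e^{-d}$.
\item $\int e^{aR^2}d\mathbf P<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v_{\sigma\sigma'}(r)\ge\sigma\sigma'/(2\cosh^2(r/2))$, and $\cosh^{-2}$ is positive definite. Hence $V\ge-N/4$, which gives (1). Part (2) follows from the form of $v_\pm$. Part (3) is the Gaussian tail bound for a bridge.
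\end{proof}

\subsection{Mayer coefficients and the soft wall}
Let $\varphi(\omega_1,\dots,\omega_N)$ be the sum, over connected graphs on $\{1,\dots,N\}$, of the products of $e^{-U(\omega_j,\omega_k)}-1$ over edges. Define
\[
b_{\mathbf n}=\frac{(4\pi\beta)^{-N/2}}{n_+!\,n_-!}\int\varphi(\omega_1,\dots,\omega_N)\big|_{q_1=0}\,dq_2\cdots dq_N\prod_j\mathbf P(db_j).
\]
The next statement is classical \cite{Gin}.

\begin{lemma}\label{lem:mayer}
These integrals converge absolutely, and $p(z)=\sum_{\mathbf n\ne0}b_{\mathbf n}z^{\mathbf n}$ for small $z$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 2.1]{PU}. Suppose that Lemma \ref{lem:loops}(1) holds and that a function $\alpha\ge0$ satisfies
\[
\int|e^{-U(\omega,\omega')}-1|\,e^{\alpha(\omega')+2B}\,|\mu|(d\omega')\le\alpha(\omega),\qquad \int e^{\alpha}\,d|\mu|<\infty.
\]
The theorem states that the partition function is $\exp\sum_{N\ge1}\frac1{N!}\int\varphi\,d\mu^{\otimes N}$, and that
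\[
\sum_{N\ge1}\frac1{(N-1)!}\int|\varphi(\omega_1,\dots,\omega_N)|\prod_{j\ge2}|\mu|(d\omega_j)\le e^{\alpha(\omega_1)+2B}.
\]
By Lemma \ref{lem:loops}(2), the integral of $|e^{-U(\omega,\omega')}-1|$ over the base point of $\omega'$ is at most $C(1+R(\omega)+R(\omega'))$. So $\alpha=1+R$ works for the loops in $(0,L)$ when $z$ is small, uniformly in $L$. Divide $\log Z_L$ by $L$ and apply dominated convergence.
\end{proof}

Consider the formal series $\cZ_\varepsilon=\sum_{\mathbf n}T_{\mathbf n}(\varepsilon)z^{\mathbf n}$. The operators defining $T_{\mathbf n}$ are of trace class, as will be checked in Lemma \ref{lem:growth}.

\begin{lemma}\label{lem:soft}
As $\varepsilon\to0$, the coefficient of $z^{\mathbf n}$ in $\varepsilon\log\cZ_\varepsilon$ tends to $b_{\mathbf n}/N$.
\end{lemma}

\begin{proof}
By the Feynman--Kac formula and translation invariance, this coefficient is the integral defining $b_{\mathbf n}$ with the additional factor
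\[
\int_\RR\prod_j\chi_\varepsilon(t/\varepsilon+q_j+i\eta_j)\,dt.
\]
Since $|\chi_\varepsilon(q\pm i\pi/2)|\le e^{-\varepsilon|q|}$ and $q_1=0$, the product is bounded by $e^{-|t|}$. It tends to $e^{Nt}$ for $t<0$ and to $0$ for $t>0$. Dominated convergence finishes the proof.
\end{proof}

\section{Traces from Baker--Akhiezer functions}\label{sec:BA}

Throughout this section, $s$ is a positive integer. In the coordinates $\zeta=q+i\eta$, the Hamiltonian becomes
\[
\mathcal H=-\sum_j\partial_{\zeta_j}^2+s(s+1)\sum_{j<k}v_+(\zeta_j-\zeta_k).
\]
We will use the polynomials
\[
P(x)=\prod_{m=1}^s(m-x),\qquad W(\lambda)=\prod_{j\ne k}P(\lambda_{jk}).
\]

\subsection{Baker--Akhiezer functions}

\begin{proposition}[\cite{CV,VSC}, see also \cite{Ch}]\label{prop:BA}
There is a function $\Phi(\lambda,\zeta)=Q(\lambda,\zeta)e^{\lambda\cdot\zeta}$ with the following properties.
\begin{enumerate}
\item $Q$ is a polynomial in the $\lambda_{jk}$ and the $\coth((\zeta_j-\zeta_k)/2)$. Its part of top degree in $\lambda$ is $\prod_{j<k}\lambda_{jk}^s$.
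\item $\mathcal H\Phi=-(\lambda\cdot\lambda)\Phi$.
\item $\Phi(\pi\lambda,\pi\zeta)=\sgn(\pi)^s\,\Phi(\lambda,\zeta)$ for every permutation $\pi\in S_N$.
\item $\Phi(\lambda,\zeta)=\Phi(s_{jk}\lambda,\zeta)$ whenever $\lambda_{jk}\in\{\pm1,\dots,\pm s\}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:BA}
\begin{enumerate}
\item The degree of $Q$ in each $\lambda_j$ is at most $s(N-1)$. As all $|\Re(\zeta_j-\zeta_k)|$ tend to infinity, $Q(\lambda,\zeta)Q(-\lambda,\zeta)\to W(\lambda)$.
\item Let $r=\zeta_j-\zeta_k$. Near a point of $\{r=0\}$ that lies on no other pole of $\mathcal H$,
\[
\Phi=r^{-s}f_0+r^{s+1}f_1,\qquad \Phi(\lambda,\zeta)-\Phi(s_{jk}\lambda,\zeta)=2r^{s+1}f_1,
\]
where $f_0,f_1$ are holomorphic and symmetric in $\zeta_j,\zeta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Re\zeta_1>\dots>\Re\zeta_N$, expand $Q=\sum_\nu Q_\nu(\lambda)e^{-\nu\cdot\zeta}$ in powers of the $e^{\zeta_{j+1}-\zeta_j}$. Property (4) forces $Q_0$ to vanish when $\lambda_{jk}\in\{1,\dots,s\}$ with $j<k$. Hence $Q_0=\prod_{j<k}\prod_m(\lambda_{jk}-m)$. Together with (3), this gives the limit. By (2), the product $(\nu\cdot\nu-2\lambda\cdot\nu)Q_\nu$ is a linear combination of earlier $Q_{\nu'}$ with constant coefficients. The degree bound follows by induction.

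The leading exponent $n$ of a meromorphic eigenfunction along $r=0$ satisfies $n(n-1)=s(s+1)$, so it is $-s$ or $s+1$. Apply this separately to the even and odd parts of $\Phi$ in $r$. The last identity then follows from (3).
\end{proof}

\subsection{The heat kernel}
Let $\Omega\subset\RR^N$ be the set where like coordinates are distinct. For $f\in C_c^\infty(\Omega)$, put
\[
\hat f(\lambda)=\int\Phi(-\lambda,q'+i\eta)f(q')\,dq'.
\]
The function $e^{i\lambda\cdot\eta}\hat f(\lambda)$ is entire and decays rapidly when $\Re\lambda$ stays bounded.

\begin{lemma}\label{lem:inversion}
Let $q\in\Omega$, and let $\rho\in\RR^N$ satisfy $|\rho_j-\rho_k|>s$ for all $j\ne k$. Then
\[
\int_{\rho+i\RR^N}\frac{\Phi(\lambda,q+i\eta)\hat f(\lambda)}{W(\lambda)}\frac{d\lambda}{(2\pi i)^N}=f(q).
\]
\end{lemma}

\begin{proof}
By Cauchy's theorem, the left side depends on $\rho$ only through the order of its coordinates. To exchange neighbouring coordinates $\rho_j,\rho_k$, first move the others far away and then move in the direction $e_j-e_k$. This crosses simple poles at $\lambda_{jk}=\pm1,\dots,\pm s$. The residues at $m$ and $-m$ cancel under $\lambda\mapsto s_{jk}\lambda$, because the numerator is unchanged by Proposition \ref{prop:BA}(4) while the residue of $1/W$ changes sign. So the left side is a distribution $\mathcal D(f)$ that does not depend on $\rho$.

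Suppose that $f$ is supported in a closed ball not containing $q$. Choose $\rho$ with $\rho\cdot(q-q')\le-1$ on this ball. Replacing $\rho$ by a large multiple shows that $\mathcal D(f)=0$. Thus $\mathcal D$ is a finite combination of derivatives at $q$.

Now take $f_t(q')=\phi((q'-q)/t)$ with $\phi\in C_c^\infty(\RR^N)$, and use the contour $\rho/t+i\RR^N$. After rescaling,
\[
\mathcal D(f_t)=\int_{\rho+i\RR^N}\int
\frac{Q(\lambda/t,\zeta)\,Q(-\lambda/t,\zeta+tx)}{W(\lambda/t)}\,e^{-\lambda\cdot x}\phi(x)\,dx\,\frac{d\lambda}{(2\pi i)^N}.
\]
As $t\to0$, the fraction tends to $1$ in $C^\infty$ on the support of $\phi$, by Proposition \ref{prop:BA}(1). All its $x$-derivatives are bounded by a fixed power of $1+|\lambda|$, uniformly in $t$. Integration by parts and dominated convergence give $\mathcal D(f_t)\to\phi(0)$. This holds for all $\phi$, so $\mathcal D(f)=f(q)$.
\end{proof}

Let $\cC$ be the contour $\Re\lambda_j=\sigma_jg/2$, on which $|W|\ge1$. Define
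\[
\Psi(\lambda,\zeta)=\sum_{\pi\in\fS}\sgn(\pi)\,\Phi(\pi\lambda,\zeta)=\sum_{\pi\in\fS}\sgn(\pi)^{s+1}\Phi(\lambda,\pi\zeta).
\]
By Lemma \ref{lem:BA}(2), $\Psi$ is holomorphic in the tube $|\Im\zeta_j-\eta_j|<\pi/4$ and vanishes when like coordinates coincide. For $|\Im\zeta_j-\eta_j|\le\pi/8$, it satisfies
\begin{equation}\label{eq:Psibound}
|\Psi(\lambda,\zeta)|\le C(1+|\lambda|)^C\max_{\pi\in\fS}|e^{\pi\lambda\cdot\zeta}|.
\end{equation}
Indeed, let $\delta$ be a small constant times $(1+|\lambda|)^{-1}$. One of the circles $|t|=2\delta,4\delta,\dots,2N^2\delta$ has the property that all like coordinates of $\zeta+t(1,2,\dots,N)$ differ by at least $\delta$ on it. Estimate each summand of $\Psi$ on this circle and apply the maximum principle.

\begin{proposition}\label{prop:heat}
For $q,q'\in D$, the integral kernel of $e^{-\beta H}$ is
\[
\frac1{|\fS|}\int_\cC\frac{\Psi(\lambda,q+i\eta)\,\Psi(-\lambda,q'+i\eta)}{W(\lambda)}\,e^{\beta\lambda\cdot\lambda}\frac{d\lambda}{(2\pi i)^N}.
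\]
\end{proposition}

\begin{proof}
Apply the proposed kernel at time $t$ to $f\in C_c^\infty(D)$. Since $\cC$ is $\fS$-invariant, the result is
\[
u(t,q)=\int_\cC\frac{\Psi(\lambda,q+i\eta)\hat f(\lambda)}{W(\lambda)}\,e^{t\lambda\cdot\lambda}\frac{d\lambda}{(2\pi i)^N}.
\]
By \eqref{eq:Psibound}, $u$ is smooth on $[0,\beta]\times\RR^N$ and grows at most exponentially in $q$. It vanishes on $\partial D$ and solves $\partial_tu=-Hu$ in $D$.

By Proposition \ref{prop:BA}(4), the quotient $\Psi/W$ has no poles associated with like pairs. We may therefore move $\cC$ to a contour as in Lemma \ref{lem:inversion}, keeping the real parts of unlike coordinates more than $s$ apart. For $q\in D$, that lemma gives
\[
u(0,q)=\sum_{\pi\in\fS}\sgn(\pi)^{s+1}f(\pi q)=f(q).
\]
Apply It\^o's formula up to the exit times from an exhaustion of $D$ by compact sets. The potential is bounded below and $u$ vanishes on $\partial D$, so the limit is the Feynman--Kac formula $u(\beta,\cdot)=e^{-\beta H}f$.
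\end{proof}

\subsection{Matrix elements of the soft wall}

\begin{proposition}\label{prop:cauchy}
Put $a_{jk}=\lambda_j-\mu_k$ and assume $0<\Re a_{jj}<g$ for all $j$. For distinct $\theta_1,\dots,\theta_N\in(-\pi,\pi)$,
\[
I(\lambda,\mu):=\int_{\RR^N+i\theta}\frac{\Phi(\lambda,\zeta)\,\Phi(-\mu,\zeta)}{\prod_j(1+e^{\zeta_j})^g}\,d\zeta
=\prod_j\frac{\pi}{s!\,\sin\pi a_{jj}}\prod_{j,k}P(a_{jk}).
\]
\end{proposition}

\begin{proof}
The integral converges absolutely because $Q$ is bounded on the contour. By Lemma \ref{lem:BA}(2), near $r=\zeta_j-\zeta_k=0$ the integrand is $r^{-2s}$ times an even function of $r$, plus a holomorphic function. Its residue in $r$ vanishes. Hence $I$ is independent of $\theta$, including the order of the $\theta_j$.

Choose $\theta_1$ to be the largest coordinate, and move its line just above the pole $\zeta_1=i\pi$. The integrand is multiplied by $e^{2\pi ia_{11}}$ under $\zeta_1\mapsto\zeta_1+2\pi i$. So the new integral is $e^{2\pi ia_{11}}$ times one in which $\theta_1$ is the smallest coordinate. It follows that $(1-e^{2\pi ia_{11}})I$ is $2\pi i$ times the integral of the residue at $\zeta_1=i\pi$.

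That residue has the same decay and quasi-periodicity in the other variables, and it has no residues along their diagonals. Repeating the argument gives
\begin{equation}\label{eq:J}
I\prod_j\sin\pi a_{jj}=(-\pi)^N\Res_{t_N=0}\cdots\Res_{t_1=0}
\frac{\Phi(\lambda,t)\,\Phi(-\mu,t)}{\prod_j(1-e^{t_j})^g}=:\mathcal J(\lambda,\mu).
\end{equation}
The residues can be taken in any order, and $\mathcal J$ is a polynomial.

We claim that $\mathcal J$ is symmetric in $\lambda$. In $\mathcal J(\lambda,\mu)-\mathcal J(s_{12}\lambda,\mu)$, take the residues in $t_1,t_2$ first. By Lemma \ref{lem:BA}(2), they extract the coefficient of $t_1^st_2^s$ from a function
\[
(t_1-t_2)F_1+(t_1-t_2)^{2s+2}F_2,
\]
where $F_1,F_2$ are holomorphic and symmetric in $t_1,t_2$. This coefficient is zero. The same argument applies to every transposition.

Since $I$ is finite at $a_{jj}=1,\dots,s$, the polynomial $\mathcal J$ is divisible by $P(a_{jj})$. By symmetry, it is divisible by $\prod_{j,k}P(a_{jk})$. Taking the residue in $t_j$ first, Lemma \ref{lem:BA}(1) bounds the degrees of $\mathcal J$ in $\lambda_j$ and in $\mu_j$ by $s(N-1)+s=sN$. The quotient is therefore constant.

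To find the constant, set $\lambda_j=\mu_j+\varepsilon$ for all $j$ and rescale $\Re\zeta$ by $\varepsilon$. Lemma \ref{lem:BA}(1) and dominated convergence give $\varepsilon^NI\to W(\mu)$ as $\varepsilon\to0$. The right side of the proposition has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace} for integer $s$]
Integrate the diagonal of the kernel in Proposition \ref{prop:heat} against $\prod_j\chi_\varepsilon(\zeta_j)$. The integrand is $\fS$-invariant, so $\int_D$ can be replaced by $|\fS|^{-1}\int_{\RR^N}$. By \eqref{eq:Psibound}, we may integrate over $q$ first and perturb the $\eta_j$ so that they become distinct. Expanding both factors $\Psi$ and using Proposition \ref{prop:cauchy} gives
\[
T_{\mathbf n}(\varepsilon)=\frac1{|\fS|}\int_\cC\frac{\prod_{j,k}P(\varepsilon+\lambda_{jk})}{s!^N\,W(\lambda)}
\prod_\pm\det_{\sigma_j=\sigma_k=\pm}\Big(\frac\pi{\sin\pi(\varepsilon+\lambda_{jk})}\Big)
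e^{\beta\lambda\cdot\lambda}\frac{d\lambda}{(2\pi i)^N}.
\]
By Cauchy's identity, a determinant of size $n$ here equals
\[
\Big(\frac\pi{\sin\pi\varepsilon}\Big)^n\prod_{j\ne k}\frac{\sin\pi\lambda_{jk}}{\sin\pi(\varepsilon+\lambda_{jk})}.
\]
Substitute $\lambda_j=\sigma_j(g/2+ik_j)$. Because $\pi P(x)/\sin\pi x=\Gamma(x)\Gamma(g-x)$, the diagonal terms give $B_\varepsilon$ and the like pairs give $R_0$. An unlike pair has $x=g+i(k_j+k_l)$ and contributes
\[
\frac{P(\varepsilon+x)P(\varepsilon-x)}{P(x)P(-x)}=\prod_{m=1}^s\frac{(x+\varepsilon-m)(x-\varepsilon+m)}{(x-m)(x+m)}=R_1(k_j+k_l).\qedhere
\]
\end{proof}

\section{Integral equations for arbitrary coupling}

\subsection{Reducing the trace formula to integer couplings}\label{sec:carlson}
Fix $\mathbf n$, $\varepsilon$ and $\tau>0$. If $\beta=\tau/g$, then $\beta H=\tau A_s$, where
\[
A_s=-g^{-1}\Delta+sV.
\]
Now let $s$ be complex with $\Re s>0$. Then $\Re g^{-1}\ge|g|^{-2}$. By \eqref{eq:hardy} and $V\ge-N/4$, the form $\mathfrak a$ of $A_s'=A_s+N\Re s+1$ satisfies
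\begin{equation}\label{eq:sector}
\Re\mathfrak a[u]\ge|g|^{-2}\|u\|_{H^1}^2,\qquad |\mathfrak a[u]|\le C|g|\,\|u\|_{H^1}^2\qquad\text{on }H^1_0(D).
\end{equation}
Thus $A_s$ is a holomorphic family of type (B), and $e^{-\tau A_s}$ is holomorphic in $s$; see \cite[Chapters VII and IX]{Kato}. Put
\[
\mathcal T(s)=\Tr\Big(\prod_j\chi_\varepsilon(\zeta_j)\,e^{-\tau A_s}\Big).
\]

\begin{lemma}\label{lem:growth}
The function $\mathcal T$ is well defined and holomorphic for $\Re s>0$. It satisfies $|\mathcal T(s)|\le C|g|^Ce^{C\Re s+|\Im s|}$.
\end{lemma}

\begin{proof}
Let $\vartheta(q)=(1+|q|^2)^{-1/2}$ and $m=N+1$. By \eqref{eq:sector}, the semigroup $e^{-tA_s'}$ is contractive for $|\arg t|\le C^{-1}|g|^{-3}$. Cauchy's estimates give, for any $a=O(|g|^2)$,
\[
\|(A_s+a)^me^{-\tau A_s}\|\le C|g|^Ce^{C\Re s}.
\]
For $0\le j\le m$, conjugation by $\vartheta^j$ changes the form of $A_s$ by terms bounded by $C\|u\|\,\|u\|_{H^1}$. Let $a$ be a large constant times $|g|^2$. The conjugated forms of $A_s+a$ are then coercive, and
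\[
\vartheta^j(A_s+a)^{-1}=\mathcal B_j\vartheta^j,\qquad \|\mathcal B_j\|_{L^2\to H^1_0}\le C|g|^2.
\]
It follows that $\vartheta^m(A_s+a)^{-m}=(\vartheta\mathcal B_{m-1})\cdots(\vartheta\mathcal B_0)$. Since $m>N$, the operator $\vartheta(1-\Delta)^{-1/2}$ on $L^2(\RR^N)$ lies in the $m$-th Schatten class \cite[Theorem 4.1]{Sim}. H\"older's inequality now bounds the trace norm:
\[
\|\vartheta^me^{-\tau A_s}\|_1\le C|g|^Ce^{C\Re s}.
\]
As $\chi_\varepsilon$ decays exponentially, $\mathcal T$ is well defined and holomorphic.

It remains to control the growth of the weight in $\Im s$. The trace with $\chi_\varepsilon(\zeta_j+\theta)$ in place of $\chi_\varepsilon(\zeta_j)$ is holomorphic for $|\Im\theta|<\pi/2$. It is constant for real $\theta$ by translation invariance, so it is constant on this strip. If $\Im s\ge0$, use this to move the two lines to $\Im\zeta=1/N$ and $\Im\zeta=1/N-\pi$. On both lines, $\arg(1+e^\zeta)\le1/N$ and $|1+e^\zeta|\ge C^{-1}(1+e^{\Re\zeta})$. Hence
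\[
|\chi_\varepsilon(\zeta)|\le C^{\Re g}e^{|\Im s|/N}e^{-\varepsilon|\Re\zeta|},
\]
which gives the bound. For $\Im s\le0$, use the conjugate lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $\mathcal S(s)$ be the right side of \eqref{eq:trace} with $\beta=\tau/g$. Then
\[
|w(k)|=\exp\big(\tau\Re g/4-\tau k^2\Re g^{-1}\big)\le\exp\big(\tau\Re g/4-\tau k^2/|g|^2\big).
\]
By Stirling's formula, $|\Gamma(x+\varepsilon)/\Gamma(x)|$ is comparable to $|x|^\varepsilon$, uniformly for $\Re x\ge1/2$. So $B_\varepsilon$, $R_0(k)$ and $R_1(k)$ are bounded by a fixed power of $1+|g|+|k|$. It follows that $\mathcal S$ is holomorphic for $\Re s>0$ and that $|\mathcal S(s)|\le C|g|^Ce^{C\Re s}$.

Carlson's theorem \cite[Chapter 9]{Boas} concerns functions that are holomorphic and of exponential type on $\Re s\ge1$, with type less than $\pi$ on the boundary line. It states that such a function is zero if it vanishes at the positive integers. By \S\ref{sec:BA} and Lemma \ref{lem:growth}, this applies to $\mathcal T-\mathcal S$. Hence $\mathcal T=\mathcal S$ for $\Re s>0$. Since $\tau$ was arbitrary, the theorem follows.
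\end{proof}

\subsection{From traces to Yang--Yang equations}

\begin{proof}[Proof of Theorem \ref{thm:main}(II)]
The contraction principle in $C_b(\RR)^2$ gives a unique small solution $h$ of \eqref{eq:NLIE}, holomorphic in $z$. By Lemmas \ref{lem:mayer} and \ref{lem:soft}, it suffices to prove the identity of formal series
\begin{equation}\label{eq:goal}
(z_+\partial_{z_+}+z_-\partial_{z_-})\lim_{\varepsilon\to0}\varepsilon\log\cZ_\varepsilon=\int_\RR(L_++L_-)\frac{dk}{2\pi}.
\end{equation}
We have $\varepsilon B_\varepsilon\to1$. Since $\psi'$ is bounded on $\Re x\ge1/2$, we also have, uniformly in $k$,
\[
R_0(k)=\frac{k^2}{k^2+\varepsilon^2}\big(1-\varepsilon K_0(k)+O(\varepsilon^2)\big),\qquad
R_1(k)=1-\varepsilon K_1(k)+O(\varepsilon^2).
\]
Put $G_\varepsilon(k)=1/(2\pi(\varepsilon+ik))$. For each species, Cauchy's identity gives
\[
(2\pi\varepsilon)^{-n}\prod_{j<l}\frac{(k_j-k_l)^2}{(k_j-k_l)^2+\varepsilon^2}=\det\big(G_\varepsilon(k_j-k_l)\big)_{j,l=1}^n.
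\]
Expand the two determinants into cycles. Then \eqref{eq:trace} presents $\cZ_\varepsilon$ as the partition function of a gas of cycles. A cycle of sign $\sigma$ and length $l$ has the weight
\[
(1+O(\varepsilon))\frac{(-1)^{l-1}}l\prod_{j=1}^lz_\sigma w(k_j)\,G_\varepsilon(k_j-k_{j+1})\,dk_j,\qquad k_{l+1}=k_1.
\]
For $l\ge2$, the product of the $G_\varepsilon$ is absolutely integrable in $k_2,\dots,k_l$ by Young's inequality. Since $G_\varepsilon(k)=\int_0^\infty e^{-(\varepsilon+ik)t}dt/2\pi$, this integral equals $1/(2\pi l\varepsilon)$.

Substitute $k_j=k_1+\varepsilon x_j$. We see that $\varepsilon$ times the weight of a cycle has bounded total mass. Against bounded continuous functions, it converges to the measure
\begin{equation}\label{eq:vertex}
\frac{(-1)^{l-1}}{l^2}\big(z_\sigma w(k)\big)^l\frac{dk}{2\pi}
\end{equation}
on the diagonal $k_1=\dots=k_l=k$.

The interaction factor between two cycles is $1+O(\varepsilon)$. In the expansion of $\varepsilon\log\cZ_\varepsilon$ over connected graphs, a graph with $v$ cycles as vertices and $e$ edges therefore contributes $O(\varepsilon^{1+e-v})$. Each coefficient in $z$ involves finitely many graphs, so only trees survive in the limit. Their vertices $(\sigma,l,k)$ have the weights \eqref{eq:vertex}. Their edges have the weight $-ll'K_0(k-k')$ between like vertices and $-ll'K_1(k+k')$ between unlike ones.

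The operator in \eqref{eq:goal} chooses a root and multiplies its weight by $l$. By the exponential formula, the subtrees attached to a vertex $(\sigma,l,k)$ contribute $e^{-lh_\sigma(k)}$, where $-lh_\sigma(k)$ is the contribution of one subtree and its attaching edge. Finally,
\[
\sum_{l\ge1}l\cdot\frac{(-1)^{l-1}}{l^2}\big(z_\sigma we^{-h_\sigma}\big)^l=\log\big(1+z_\sigma we^{-h_\sigma}\big).
\]
Applied at the root of a subtree, this shows that $h$ solves \eqref{eq:NLIE}. Applied at the root of the whole tree, it gives \eqref{eq:goal}.
\end{proof}

\section{Continuation to all fugacities}\label{sec:all}

Analyticity for classical superstable systems on a line was studied in \cite{CCO}. We need a version for loops of unbounded size, and we obtain it from a renewal decomposition. For now, define $p(z)=\limsup L^{-1}\log Z_L(z)$. It is nonnegative, finite and convex in $\log z_\pm$, and hence continuous. Since $Z_L$ increases with $L$, we may restrict to integer $L$.

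\subsection{Cut points}
For a configuration $X$, let $N_X(A)$ be the number of its loops whose range meets $A$. Fix integers $M,G\ge1$.

\begin{definition}
An integer $y$ is a \emph{cut} of $X$ if $N_X([y-r,y])$ and $N_X([y,y+r])$ are both at most $M(r-G)_+$ for all $r\ge0$. Let $Z_L^{\cut}$ be the contribution to $Z_L$ of the configurations with cuts at $0$ and $L$. Let $Z_L^{\no}$ be the contribution of those with no cut in $(0,L)$.
\end{definition}

The function $(r-G)_+$ is superadditive. Hence, if a cut $y$ divides $X$ into two parts, an integer on one side of $y$ is a cut of $X$ exactly when it is a cut of the part on that side. For the same reason, concatenating configurations that have cuts at both ends produces cuts at all junctions.

On either side of a cut, the $j$-th nearest loop is at distance at least $G+j/M$. So the sum of $e^{-\dist}$ over that side is at most $Me^{-G}$. Let $y\le y'$ be cuts. By Lemma \ref{lem:loops}(2), the interaction between the loops to the left of $y$ and those to the right of $y'$ satisfies
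\begin{equation}\label{eq:weak}
\sum|U(\omega,\omega')|\le\delta\,e^{-(y'-y)-1},\qquad \delta:=eC_0M^2e^{-2G}.
\end{equation}
The next proof is modelled on Kesten's pattern theorem \cite{Kes}.

\begin{lemma}\label{lem:pattern}
For each $z\in(0,\infty)^2$, there is an $M$ such that for every $G$,
\[
\limsup_{L\to\infty}L^{-1}\log Z_L^{\no}(z)<p(z).
\]
\end{lemma}

\begin{proof}
Put $S(X)=\sum_{\omega\in X}(1+R(\omega)^2)$. Lemma \ref{lem:loops} gives $\int e^{aS-U}d\Pi_z\le e^{CL}$ on $(0,L)$. Hence, for a large constant $C_1$, the configurations with $S>C_1L$ have total weight at most $e^{-L}$. From now on, $X$ has no cut in $(0,L)$ and satisfies $S(X)\le C_1L$.

For an integer $T\ge1$, call an integer $x\in(0,L)$ \emph{good} if
\begin{enumerate}[label=(\roman*)]
\item every loop whose range contains $x$ has $R\le T$;
\item $N_X([x-r,x+r])\le M(r+1)/2$ for all $r\ge0$.
\end{enumerate}
At most $2S/T$ integers violate (i). We have $\sum_yN_X([y,y+1])\le3S$, so the discrete Hardy--Littlewood maximal inequality shows that at most $CS/M$ integers violate (ii). Fix $T$ and $M$, depending only on $C_1$, so that there are at least $L/2$ good points for large $L$.

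Let $\Sigma$ be a set of $k$ good points. Insert a gap of length $E=2(T+G+1)$ at each of them. That is, translate a loop based at $q$ by $E\cdot\#\{x\in\Sigma:x\le q\}$. For fixed $\Sigma$, this is an injective map $X\mapsto X'$ that preserves $\Pi_z$, and $X'\subset(0,L+kE)$.

For $x\in\Sigma$, write $d_\omega=\dist(J(\omega),x)$. By (ii), $\sum_\omega e^{-d_\omega}\le M$. By (i), loops based on opposite sides of $x$ are at distance at least $d_\omega+d_{\omega'}-2T$ in $X$, and at least $d_\omega+d_{\omega'}+1$ in $X'$. Lemma \ref{lem:loops}(2) therefore gives
\[
U(X')\le U(X)+Ck.
\]
In $X'$, the loop $\omega$ is at distance at least $G+1+d_\omega$ from the midpoint of the gap at $x$. By (ii), that midpoint is a cut of $X'$.

We claim that $X'$ has at most $Ck$ cuts in $(0,L+kE)$. It suffices to show that an integer $y\in(0,L)$ at distance at least $2T+G+3$ from $\Sigma$ does not become a cut. Since $y$ is not a cut of $X$, we may assume by symmetry that
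\[
N_X([y-r,y])>M(r-G)_+
\]
for some $r$. Let $x$ be the last point of $\Sigma$ before $y$. If there is none, or if $y-r>x+T$, all the loops counted here move together with $y$, and we are done.

Otherwise, put $y'=x+2T+3$ and $r'=y-y'$. Then $r'\ge G$ and $r-r'\ge T+3$. Condition (ii) gives $N_X([y-r,y'])\le M(r-r')$, and so $N_X([y',y])>M(r'-G)$. These loops all move together with $y$, which proves the claim.

The set $\Sigma$ is determined by the midpoints of the gaps, and these are cuts of $X'$. Thus each $X'$ arises from at most $2^{Ck}$ pairs $(X,\Sigma)$. We conclude that
\[
\binom{\lfloor L/2\rfloor}{k}\big(Z_L^{\no}-e^{-L}\big)\le e^{Ck}Z_{L+kE}.
\]
Take $k=\lfloor\gamma L\rfloor$. The growth rate of $Z_L^{\no}$ is then at most
\[
\max\big\{-1,\ p+\gamma(C+pE+\log2\gamma)\big\},
\]
which is less than $p$ for small $\gamma>0$.
\end{proof}

\subsection{Analyticity of the pressure}

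\begin{proof}[Proof of Theorem \ref{thm:main}(I)]
Fix $z_0\in(0,\infty)^2$. Take $M$ from Lemma \ref{lem:pattern}, and then choose $G$ so that $\delta\le1/20$. For $0<\theta<1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
Z_L^{\no}(e^\theta z_0)\le Z_L^{\no}(z_0)^{1-\theta}Z_L(ez_0)^\theta.
\end{equation}
So the conclusion of the lemma holds near $z_0$ with the same $M$ and $G$.

Splitting a configuration at its first and last cuts and using \eqref{eq:weak}, we get
\[
Z_L^{\cut}\le Z_L\le Z_L^{\no}+e^{2\delta}\sum_{a+b+c=L}Z_a^{\no}Z_b^{\cut}Z_c^{\no},
\qquad Z_{L+L'}^{\cut}\ge e^{-\delta}Z_L^{\cut}Z_{L'}^{\cut}.
\]
The first pair of inequalities shows that $Z_L^{\cut}$ has growth rate $p(z)$. Fekete's lemma then shows that the limit defining $p$ exists, and that
\begin{equation}\label{eq:fekete}
Z_L^{\cut}(z)\le e^{\delta+p(z)L}.
\end{equation}

A \emph{block} is a configuration $X\subset(0,l)$, together with the integer $l\ge1$, that has cuts at $0$ and $l$ and none in between. Give blocks the measure $\nu_{z,t}=e^{-tl-U(X)}\Pi_z(dX)$. By Lemma \ref{lem:pattern} and \eqref{eq:holder}, its total variation $\|\nu_{z,t}\|$ is finite and continuous on a complex neighbourhood of $(z_0,p(z_0))$.

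Decomposing configurations into blocks gives, for real parameters,
\[
\Xi(z,t):=\sum_{L\ge0}e^{-tL}Z_L^{\cut}(z)=\sum_{k\ge0}\Xi_k,\qquad
\Xi_k=\int e^{-\sum_{i<j}U_{ij}}\,d\nu_{z,t}^{\otimes k}.
\]
Here $U_{ij}$ is the interaction between the $i$-th and $j$-th blocks. It depends only on the blocks $i,\dots,j$, and $|U_{ij}|\le\delta e^{-(j-i)}$ by \eqref{eq:weak}. In particular, $\Xi_k\ge e^{-\delta k}\|\nu_{z,t}\|^k$. Since $\Xi$ is finite for $t>p(z)$, this implies $\|\nu_{z_0,p(z_0)}\|\le e^\delta$.

Write $e^{-U_{ij}}=1+f_{ij}$ and expand. Let $\Lambda_n$ be the part of $\Xi_n$ in which the intervals $[i,j]$ of the chosen factors $f_{ij}$ cover $[1,n]$, and put $\Lambda_1=\Xi_1$. Splitting at the first uncovered junction gives
\[
\Xi_k=\sum_{n=1}^k\Lambda_n\Xi_{k-n}.
\]
We have $|f_{ij}|\le2\delta e^{-(j-i)}$, and a cover has total length at least $n-1$. Hence
\[
|\Lambda_n|\le\|\nu_{z,t}\|^ne^{-(n-1)/2}\prod_{i<j}\big(1+2\delta e^{-(j-i)/2}\big)
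\le e^{1/2}\big(\|\nu_{z,t}\|\,e^{4\delta-1/2}\big)^n.
\]
So $\Lambda=\sum_n\Lambda_n$ is holomorphic near $(z_0,p(z_0))$. There, $\Xi=1/(1-\Lambda)$ for real $z$ and $t>p(z)$.

By Pringsheim's theorem, $\Xi$ is singular at $t=p(z)$, and therefore $\Lambda(z,p(z))=1$. By \eqref{eq:fekete}, $\Xi\le C/(t-p(z))$, so $\partial_t\Lambda\ne0$ at that point. As $p$ is continuous, the implicit function theorem shows that it is analytic at $z_0$.
\end{proof}

\subsection{Application to the asymptotic Bethe ansatz}
Let $s$ be a positive integer, and let $\cK$ be the matrix of operators $f\mapsto K_{ab}*f/2\pi$. For $c>0$, convolution with $\kappa_c/2\pi$ has the Fourier symbol $\xi^c$, where $\xi=e^{-|t|}$. For $0\le n\le2s$, define the Laurent polynomials
\[
F=\sum_{m=1}^s\xi^m,\quad \bar F=\sum_{m=1}^s\xi^{-m},\quad c_n=\xi^{n/2}+\xi^{-n/2},\quad
u_n=\frac{(1+\xi)\xi^{n/2}-\xi^{s+1}c_n}{1-\xi}.
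\]
Also put $c_\pm=1$. Summing geometric series shows that $M_{n/2}/2\pi$ has the symbol $u_n-\delta_{n,0}$. Since $u_{n+j}+u_{n-j}=c_ju_n$ for $j\le n$, the symbol $A$ of $1+\cK$ is
\begin{equation}\label{eq:A}
A_{\sigma\sigma'}=\delta_{\sigma\sigma'}+F,\qquad A_{\sigma n}=u_n,\qquad A_{nj}=c_{\min(n,j)}u_{\max(n,j)}.
\end{equation}
For $1\le j\le n\le s$, we also have
\begin{gather}
u_n=F\xi^{n/2}+\xi^{-n/2}\sum_{m=n}^s\xi^m=Fc_n-\xi^{-n/2}\sum_{m=1}^{n-1}\xi^m,\label{eq:u}\\
c_nu_j-c_ju_n=\sum_{m=j}^{n-1}\big(\xi^{m-(n+j)/2}+\xi^{(n+j)/2-m}\big).\label{eq:wronskian}
\end{gather}
The term subtracted in \eqref{eq:u} is unchanged by $\xi\mapsto\xi^{-1}$.

\begin{lemma}\label{lem:TBA}
For each $z\in[0,\infty)^2$, the system \eqref{eq:TBA} has a unique real solution $h\in C_b(\RR)^{s+2}$. It depends analytically on $z$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:u}, each $K_{ab}$ is a nonnegative combination of kernels $\kappa_c$ with $c>0$. The compact map $h\mapsto\cK\ell$ therefore preserves the set $0\le h\le\cK(z_be^{-\beta E_b})_b$. Schauder's theorem gives a solution.

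For $0<\xi<1$, the matrix $A$ is positive definite. To see this, note that $e_+-e_-$ has $A$-norm squared $2$ and is $A$-orthogonal to $e_0:=e_++e_-$ and $e_1,\dots,e_s$. On the latter vectors, the Gram matrix is $c_nc_jr_{\max(n,j)}$, where
\[
r_n=\frac{u_n}{c_n}=\frac1{1-\xi}\Big(\frac{(1+\xi)\xi^n}{1+\xi^n}-\xi^{s+1}\Big).
\]
It is positive definite because $r_0>r_1>\dots>r_s>0$.

The difference of two solutions satisfies $f+\cK(\theta f)=0$, where $0\le\theta_a<1$ has Gaussian decay. The linearized equation has the same form. Pairing it with $\theta f$ gives
\[
\sum_a\int\theta_a(1-\theta_a)f_a^2+\langle\theta f,(1+\cK)\theta f\rangle=0.
\]
Hence $\theta f=0$, and so $f=0$. This proves uniqueness. By the Fredholm alternative, the linearization is invertible, and the implicit function theorem gives analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(III)]
By part (I) and Lemma \ref{lem:TBA}, both sides of \eqref{eq:pTBA} are analytic. It is therefore enough to transform the formal solution of \eqref{eq:NLIE} into the unique formal solution of \eqref{eq:TBA}, preserving the pressure.

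\emph{Step 1: writing both systems with shifts.} We work with entire functions of one variable $\lambda$ that have Gaussian decay in vertical strips. Let $\xi$ now act by $(\xi^cf)(\lambda)=f(\lambda-c)$. Define
\[
(\mathsf Cf)(\lambda)=\int\frac{f(\lambda')}{\lambda-\lambda'}\frac{d\lambda'}{2\pi i},\qquad \Theta=(\bar F-F)\mathsf C,
\]
where the contour is a vertical line to the left of $\lambda$. The function $\mathsf Cf$ is entire and bounded in vertical strips. A line to the right of $\lambda$ gives $\mathsf Cf-f$ instead.

In \eqref{eq:NLIE}, regard $y_\pm$ as functions of $\lambda=\pm(g/2+ik)$. Both kernels become
\[
\sum_{m=1}^s\Big(\frac1{m+\lambda-\lambda'}+\frac1{m-\lambda+\lambda'}\Big).
\]
Put $\mathcal E=\beta\lambda^2-\Theta(L_++L_-)$. Keeping track of which side of each line contains $\lambda\pm m$, we obtain
\begin{equation}\label{eq:shiftNLIE}
\log\frac{y_+}{z_+}=\mathcal E-FL_+,\qquad \log\frac{y_-}{z_-}=\mathcal E-FL_--FL_++\bar FL_+.
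\end{equation}
By induction on the degree in $z$, all coefficients of $y_\pm$ belong to the class of functions specified above.

In \eqref{eq:TBA}, put $\lambda=ik$. For $c>0$, convolution with $\kappa_c/2\pi$ acts as $\xi^c+(\xi^{-c}-\xi^c)\mathsf C$. It follows that $(1+\cK)_{ab}$ acts as $A_{ab}+c_ac_b\Theta$. Also $-E_a=c_a(\lambda^2)$. Provided that $\sum_bc_b\ell_b=L_++L_-$, the system \eqref{eq:TBA} is thus equivalent to
\begin{equation}\label{eq:shiftTBA}
\log\frac{Y_a}{z_a(1+Y_a)}=c_a\mathcal E-\sum_bA_{ab}\ell_b.
\end{equation}

\emph{Step 2: extracting the bound pairs.} The following substitution is the unlinking operation of \cite{EKL}, with shifts included. Start from $y_\pm^{(s)}=y_\pm$. For $m=s,\dots,1$, put $\alpha=\xi^{-m/2}y_+^{(m)}$ and $\alpha'=\xi^{m/2}y_-^{(m)}$, and define
\[
\xi^{-m/2}y_+^{(m-1)}=\frac\alpha{1+\alpha'},\qquad
\xi^{m/2}y_-^{(m-1)}=\frac{\alpha'}{1+\alpha},\qquad
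Y_m=\frac{\alpha\alpha'}{1+\alpha+\alpha'}.
\]
Set $Y_\pm=y_\pm^{(0)}$ and $L_\pm^{(m)}=\log(1+y_\pm^{(m)})$. Then
\begin{equation}\label{eq:unlink}
L_\pm^{(m)}=\ell_\pm+\sum_{j=1}^m\xi^{\pm j/2}\ell_j,\qquad
\frac{Y_n}{1+Y_n}=\big(\xi^{-n/2}y_+^{(n-1)}\big)\big(\xi^{n/2}y_-^{(n-1)}\big).
\end{equation}
In particular, $\sum_bc_b\ell_b=L_++L_-$. Shifting contours shows that the right sides of \eqref{eq:p} and \eqref{eq:pTBA} agree.

\emph{Step 3: checking \eqref{eq:shiftTBA}.} The construction gives
\begin{equation}\label{eq:telescope}
\log\frac{y_\pm^{(n)}}{Y_\pm}=\sum_{m=1}^n\xi^{\pm m}L_\mp^{(m)}.
\end{equation}
Take $n=s$ and substitute \eqref{eq:shiftNLIE} and \eqref{eq:unlink}. The two expressions in \eqref{eq:u} give
\[
\log\frac{Y_\pm}{z_\pm}=\mathcal E-F(\ell_++\ell_-)-\sum_ju_j\ell_j,
\]
which is \eqref{eq:shiftTBA} for $a=\pm$.

Insert this and \eqref{eq:telescope} into the second identity of \eqref{eq:unlink}. In the resulting expression for $\log\big(Y_n/(z_n(1+Y_n))\big)$, the coefficient of $\mathcal E$ is $c_n$. The coefficient of $-\ell_\pm$ is $u_n$, by \eqref{eq:u}. The coefficient of $-\ell_j$ is
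\[
c_nu_j-\sum_{m=j}^{n-1}\big(\xi^{m-(n+j)/2}+\xi^{(n+j)/2-m}\big).
\]
For $j\ge n$ the sum is empty. For $j<n$ the expression equals $c_ju_n$, by \eqref{eq:wronskian}. In both cases it is $A_{nj}$, which proves \eqref{eq:shiftTBA} for $a=n$.
\end{proof}

\end{document}
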